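\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\io}{(\infty,\omega)}
\newcommand{\ocat}{\omega\text{-}\mathrm{cat}}
\newcommand{\ocatm}{\omega\text{-}\mathrm{cat}^{\mathrm m}}
\newcommand{\uni}{\underline{\omega}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Seq}{\mathrm{Seq}}
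\newcommand{\LCart}{\mathrm{LCart}}
\newcommand{\uLCart}{\underline{\mathrm{LCart}}}
\newcommand{\gHom}{\underline{\mathrm{Hom}}_{\ominus}}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Lax Grothendieck Construction\\ for $\io$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A functor from a category $A$ to the category of categories can be packed into a single category over $A$, its \emph{Grothendieck construction}. The categories over $A$ that arise in this way are the cocartesian fibrations. Natural transformations become the functors over $A$ that preserve cocartesian arrows. \emph{Lax transformations}, whose naturality squares commute only up to a $2$-cell, become arbitrary functors over $A$.

The same picture makes sense for \emph{$\io$-categories}, which have non-invertible cells in every dimension and whose laws hold up to homotopy. A lax transformation is now a functor out of the Gray cylinder $A\otimes[1]$, and a fibration has distinguished lifts for cells of all dimensions. A \emph{marking} of the base singles out the cells over which a transformation must be natural, or over which a functor must preserve these lifts. The central result of Loubaton's memoir \cite[\S4.1.4]{Lou24} says that the correspondence holds for every marking.

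\begin{itheorem}[Loubaton; theorem \ref{theo:main} below]
Let $\uni$ be the $\io$-category of small $\io$-categories. There is an equivalence of $\io$-categories
\[\gHom(I,\uni)\simeq\uLCart^c_{\U}(I),\]
natural in the marked $\io$-category $I$, and given on objects by the Grothendieck construction.
\end{itheorem}

The left side consists of functors $I\to\uni$ and lax transformations. The right side consists of classified left cartesian fibrations over $I$ with small fibers, and of all marked functors over $I$.

This text gives a short proof of the theorem. It rests on two observations.
\begin{enumerate}
\item A fibration over a globular sum is obtained by gluing, and the homs of the gluing are bar constructions of fibrations over a base of lower dimension. One induction therefore classifies fibrations and shows that they are closed under colimits.
\item Lax transformations and functors between fibrations are the sections of two two-sided fibrations over $\uni\times\uni$. These can be compared fiber by fiber, and the comparison of fibers is a case of (1).
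\end{enumerate}
The original proof goes through discrete Conduch\'e functors, special colimits, strictness theorems, the identification of the slice of a suspension with a Gray cone, smooth morphisms and base change, and an explicit analysis of fibrations over the cylinder of a suspension. None of these is needed here.

\subsubsection*{Language and prerequisites}
``Category'' means $(\infty,1)$-category, $\Hom$ denotes mapping spaces, and $\tau_0$ is the space of objects. We use the theory of categories freely, including the Grothendieck construction for functors to spaces \cite{Lur09}. Beyond this, we use the basic theory of enriched categories and Campion's Gray tensor product, in the form stated in section \ref{sec:marked}. From \cite{Lou24} we take the definitions of the objects that occur in the theorem. Every fact about cartesian fibrations is proved below.

\subsection*{Summary of results}
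\paragraph{Section 1.} We recall markings and collages, and we derive four properties of the marked Gray cylinder (lemma \ref{lemma:gray}). Nothing else about the Gray tensor product is used afterwards.

\paragraph{Section 2.} We characterize fibrations by conditions on homs, and we show that equivalences of two-sided fibrations are detected on fibers. We then prove that fibrations are closed under colimits (theorem \ref{theo:colim}) and are exponentiable (theorem \ref{theo:exp}).

For one-sided fibrations, these statements are due to Loubaton \cite[\S3.2]{Lou24}; the proofs of the two theorems given here are different. Two-sided fibrations go back to Street \cite{Str}, and are studied for marked $\io$-categories in \cite{Lou25}. The gluing in proposition \ref{prop:classif} extends Lurie's mapping simplex \cite[\S3.2.2]{Lur09}, and the formula for free fibrations extends that of \cite{GHN}. Induction on the dimension through the fibrations induced on homs is the method of Nuiten \cite{Nui}.

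\paragraph{Section 3.} We obtain the Grothendieck construction on objects (theorem \ref{theo:gr}), then on lax transformations (theorem \ref{theo:univalence}), and finally on all cells (theorem \ref{theo:main}).

The non-lax correspondence for $(\infty,n)$-categories is due to Nuiten \cite{Nui}. For $\io$-categories, Gepner and Heine \cite{GH26a,GH26b} gave a second proof of it within oriented category theory, by induction on the dimension and density of the slices. They apply it to partially lax limits and colimits and to exponentiability. The lax correspondence in dimensions $1$ and $2$ is proved in \cite{HHLN} and \cite{AGH}. Straightening through a left fibration of simplicial objects appears in \cite{Mar,Lou24}. Organizing the proof around directed univalence follows \cite{CN}; see also \cite{SW}. The idea of reaching higher cells through fibrations equipped with a map to a globular sum is taken from \cite[\S4.1.4]{Lou24}.

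\section{Marked $\io$-categories}\label{sec:marked}

This section fixes the notation and gathers the background. Fibrations do not appear in it.

\paragraph{Cardinality hypothesis.} We choose universes $\U\in\V$. All $\io$-categories are $\V$-small, and \emph{small} means $\U$-small.

\subsection{Markings and collages}

We write $\ocat$ for the category of $\io$-categories, that is, of complete Segal presheaves of spaces on Joyal's category $\Theta$ of globular sums. The Segal and completeness conditions express locality with respect to maps with representable codomain. The category $\ocat$ is presentable and cartesian closed, and its objects are the same as categories enriched in $\ocat$ \cite{Rez,BR,GH15}.

The $n$-globe is $\Db_n$, and $(-)^\circ$ reverses the cells of all dimensions. The \emph{suspension} $[C,1]$ has objects $0,1$ and $\hom(0,1)=C$, and $[C,n]$ is the wedge of $n$ copies of it. A globular sum is either the point $1$ or a wedge $[J,1]\vee A'$, with $J$ and $A'$ globular sums. The \emph{nerve} $NA$ is the simplicial object of $\ocat$ with $\Hom(c,(NA)_n)=\Hom([c,n],A)$ for $c\in\Theta$. The functor $N$ is fully faithful.

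\begin{definition}
A \emph{marking} of an $\io$-category consists, for each $n>0$, of a class of $n$-cells that contains the identities and is closed under all compositions, hence under whiskering. Marked $\io$-categories form a presentable category $\ocatm$. We write $X^\natural$ for the underlying $\io$-category of $X$, and $A^\flat$, $A^\sharp$ for the smallest and largest markings of $A$. In $(\Db_n)_t$, the only marked non-identity cell is the top one.
\end{definition}

\begin{remark}
Limits and colimits in $\ocatm$ are computed on underlying $\io$-categories, and the marking of a colimit is generated by the images of marked cells. The functors $\flat$, $\natural$ and $\sharp$ preserve colimits; the right adjoint of $\sharp$ keeps the cells that are marked together with all their sources and targets. The marking of a product is generated by the marked cells of one factor paired with the objects of the other, so $\ocatm$ is cartesian closed.

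The homs of a marked $\io$-category are marked. A marked $\io$-category is thus a category enriched in $\ocatm$, together with a class of arrows containing the identities and closed under composition. Forgetting this class preserves colimits.
\end{remark}

\begin{recollection}[\cite{Hau,Hin20,Hin23}]\label{rec:collage}
We consider categories enriched in a presentable cartesian closed category. The \emph{collage} $Y$ of a bimodule $M$ between $Y_0$ and $Y_1$ consists of the full subcategories $Y_0$ and $Y_1$, with homs $M(x,z)$ from $Y_0$ to $Y_1$ and empty homs in the other direction. Extensions to $Y$ of a pair of functors $f_i:Y_i\to T$ correspond to bimodule maps $M\to\hom_T(f_0-,f_1-)$.

Restriction of bimodules along a functor $\phi:Y_1\to Z$ has a left adjoint, given by the bar construction
\begin{equation}\label{eq:bar}
\phi_!M(x,y)=\colim_{[n]\in\Delta^{op}}\ \colim_{z_0,\dots,z_n\in\tau_0Y_1} M(x,z_0)\times\hom_{Y_1}(z_0,\dots,z_n)\times\hom_Z(\phi z_n,y).
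\end{equation}
Here $\hom_{Y_1}(z_0,\dots,z_n)$ is the product of the consecutive homs. Comparing universal properties shows that \emph{the pushout $Y\amalg_{Y_1}Z$ is the collage of $\phi_!M$}. Finally, the \emph{co-Yoneda lemma} says that the bar construction of a corepresentable module $\hom_{Y_1}(z,-)$ with a module $L$ is $L(z)$.
\end{recollection}

\subsection{Gray operations}

\begin{recollection}[\cite{Cam}]
The Gray tensor product is a biclosed monoidal structure on $\ocat$ with unit $1$. Tensor products and cell attachments of strong Steiner complexes, such as tensor products of globular sums, are computed as for strict $\omega$-categories. With the factors ordered as in \cite{Lou24}, $[C,1]\otimes[1]$ is the colimit, naturally in $C$, of
\begin{equation}\label{eq:susp}
[1]\vee[C,1]\leftarrow[C\otimes\{0\},1]\to[C\otimes[1],1]\leftarrow[C\otimes\{1\},1]\to[C,1]\vee[1],
\end{equation}
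where the outer maps are the whiskerings.
\end{recollection}

\begin{definition}\label{def:gray}
Let $W$ be a marked $\io$-category and $K$ a category. An $n$-cell $w$ of $W$ and an arrow $u$ of $K$ give an $(n+1)$-cell $w\otimes u$ of $W^\natural\otimes K$. The marked $\io$-category $W\otimes K^\sharp$ is defined by the following universal property. A map $W\otimes K^\sharp\to X$ is a functor $h:W^\natural\otimes K\to X^\natural$ such that
\begin{enumerate}
\item[(i)] for every object $k$ of $K$, the functor $h(-\otimes k)$ preserves marked cells;
\item[(ii)] every cell $h(w\otimes u)$ is marked;
\item[(iii)] the cell $h(w\otimes u)$ is invertible whenever $w$ is marked.
\end{enumerate}
A map $W\otimes[1]^\sharp\to X$ is called a \emph{homotopy}. It is \emph{constant} if it factors through $W$.
\end{definition}

The next lemma is known; see \cite[\S1.6]{Lou25} for the general theory of the marked product. We derive it from the unmarked case.

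\begin{lemma}\label{lemma:gray}
\leavevmode
\begin{enumerate}
\item The functor $W\otimes K^\sharp$ preserves colimits in each variable. We write $X\mapsto X^K$ for the right adjoint of $-\otimes K^\sharp$.
\item The objects of $X^{[1]}$ are the marked arrows of $X$. For two of them, $u:x\to x'$ and $v:y\to y'$, and for $M=\hom_X(x,y')$, there is a natural equivalence
\[\hom_{X^{[1]}}(u,v)\simeq\hom_X(x',y')\times_M M^{[1]}\times_M\hom_X(x,y).\]
On homs, the two evaluations $X^{[1]}\to X$ induce the outer projections, and the constant map $X\to X^{[1]}$ induces the constant map $M\to M^{[1]}$.
\item The canonical map $(W\otimes[1]^\sharp)\otimes[1]^\sharp\to W\otimes([1]\times[1])^\sharp$ is an equivalence.
\item Naturally in $c\in\ocat$ and $[n]\in\Delta$, collapsing each $c^\flat\otimes\{k\}$ in $c^\flat\otimes[n]^\sharp$ to a point gives $[c,n]^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
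(1) If $w$ is a composite of $n$-cells $w'$ and $w''$, then $w\otimes u$ is a composite of whiskerings of $w'\otimes u$ and $w''\otimes u$. Indeed, these are the only generators of top dimension in $(\Db_n\amalg_{\Db_k}\Db_n)\otimes[1]$. The same holds for a composite in $K$, using $\Db_n\otimes[2]$. Conditions (i)--(iii) can therefore be tested on generating cells and generating marked cells. In a colimit, these come from the terms of the diagram.

(2) For $C=W^\natural$, the colimit \eqref{eq:susp} identifies $[w,1]\otimes u$ with the suspension of $w\otimes u$. So \eqref{eq:susp} also computes $[W,1]\otimes[1]^\sharp$ once every $[1]$ is replaced by $[1]^\sharp$. The stated formula is the adjoint form of this. The compatibilities can be read off for $C\in\Theta$, where everything is strict.

(3) Let $e$ be the $2$-cell of $[1]\otimes[1]$. A map out of the source is a functor on $W^\natural\otimes[1]\otimes[1]$ that satisfies (i)--(iii) on the four sides of the square and inverts all the cells $w\otimes e$. Inverting $e$ turns $[1]\otimes[1]$ into $[1]\times[1]$. It is therefore enough to show that $C\otimes\Db_2\to C\otimes\Db_1$ is the localization at the cells $w\otimes e$, where $e$ is now the top cell of $\Db_2$. By colimits we may take $C=\Db_n$, and we induct on $n$. After the cells $w\otimes e$ with $w$ in the boundary have been collapsed, what remains is $\Db_n\otimes\Db_1$ with its top generator replaced by two parallel generators and one cell between them. Inverting that cell gives $\Db_n\otimes\Db_1$.

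(4) The natural map $c\otimes[n]\to[c,n]$ is the strict one for $c\in\Theta$, and it extends by colimits. By (1), we may take $n=1$ and $c$ a globe. The claim on underlying $\io$-categories then follows from \eqref{eq:susp} by induction on the dimension. The quotient is generated by the marked cells $w\otimes u$, so all its cells are marked.
\end{proof}

In particular, an arrow $u\to v$ of $X^{[1]}$ is a triple $(\beta,\gamma,\alpha)$, with $\gamma:\beta u\Rightarrow v\alpha$ a marked $2$-cell. By definition \ref{def:gray}, it is marked if and only if $\alpha$ and $\beta$ are marked and $\gamma$ is invertible.

\section{Cartesian fibrations}

The first two subsections are formal consequences of lemma \ref{lemma:gray}. The third contains the induction on which the whole proof rests, and the fourth deduces exponentiability from it.

\subsection{Left, right and two-sided fibrations}

\begin{definition}
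Let $p:E\to B$ and $r:E\to A$ be maps in $\ocatm$, and set $P(E):=E^{[1]}\times_{A^{[1]}}A$. The homotopies classified by $P(E)$ are called \emph{vertical}. We say that $p$ is a \emph{left cartesian fibration relative to $r$} if the map
\[\theta:P(E)\to E\times_BB^{[1]}\]
given by evaluation at $0$ is an equivalence. Evaluation at $1$ defines \emph{right} cartesian fibrations relative to $r$. The map $(r,p):E\to A\times B$ is \emph{two-sided} if $p$ is a left cartesian fibration relative to $r$ and $r$ is a right cartesian fibration relative to $p$.

When $A=1$, we drop the words ``relative to $r$''. A left cartesian fibration is then a map with the unique right lifting property against all the maps $W\otimes\{0\}\to W\otimes[1]^\sharp$. Since $\Db_n^\flat$ and $(\Db_n)_t$ detect equivalences, this is the definition of \cite{Lou24}. Left cartesian fibrations over $B$ span a presentable full subcategory $\LCart(B)$ of $\ocatm_{/B}$.
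\end{definition}

In a left cartesian fibration $E\to B$, a homotopy that lies over a constant one is constant. Hence $E\to1\times B$ is two-sided. Dually, a right cartesian fibration $E\to A$ gives a two-sided map $E\to A\times 1$.

\begin{lemma}\label{lemma:local}
Let $p$ be a left cartesian fibration relative to $r$.
\begin{enumerate}
\item[(a)] Every marked arrow of $B$ starting at $px$ has a marked vertical lift starting at $x$.
\item[(b)] Every marked vertical arrow $u:x\to x'$ is \emph{cocartesian}: for all $y$, the map
\[c_u:\hom_E(x',y)\to\hom_B(px',py)\times_{\hom_B(px,py)}\hom_E(x,y)\]
is an equivalence.
\item[(c)] On each hom, $p$ is a right cartesian fibration relative to $r$.
\item[(d)] If $u$ is marked and vertical, and if $wu$ and $pw$ are marked, then $w$ is marked.
\end{enumerate}
Conversely, let $A=1$. Suppose that the maps induced by $p$ on $k$-fold iterated homs satisfy (a) and (b) for every even $k\geq0$, and the dual conditions for every odd $k$. Then $p$ is a left cartesian fibration. The dual statements hold for right cartesian fibrations.
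\end{lemma}

\begin{proof}
Assertion (a) is the surjectivity of $\theta$ on objects. Let $u:x\to x'$ and $v:y\to y'$ be marked vertical arrows. Set $M=\hom_E(x,y')$, $L=\hom_B(px,py')$ and $L'=\hom_B(px',py')$, and form $P(M)$ relative to $M\to\hom_A(rx,ry')$. By lemma \ref{lemma:gray}(2), the map induced by $\theta$ on $\hom(u,v)$ is the composite
\begin{equation}\label{eq:theta}
\begin{aligned}
\hom_E(x',y')\times_MP(M)\times_M\hom_E(x,y)&\to L'\times_LP(M)\times_M\hom_E(x,y)\\
&\to L'\times_LL^{[1]}\times_L\hom_E(x,y).
\end{aligned}
\end{equation}
The first map is a base change of $c_u$. The second is a base change of the map $\theta':P(M)\to L^{[1]}\times_LM$ given by evaluation at $1$.

If $u$ and $v$ are identities, the composite is $\theta'$, which proves (c). The first map in \eqref{eq:theta} is therefore always an equivalence. If $v$ is an identity, it is the base change of $c_u$ along $P(M)\to M$, and this last map has a section. This proves (b). For (d), the triple $(w,\id,wu)$ is an arrow $u\to\id$ of $P(E)$ whose image under $\theta$ is marked. It is therefore marked, and so is $w$.

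For the converse, we consider all maps that satisfy the hypothesis or its dual; this class is stable under passing to homs. We show by induction on $n$ that $\theta$ is an equivalence on $n$-cells and reflects marked $n$-cells. For $n=0$, this follows from (a), (b) and the uniqueness of cocartesian lifts. The inductive step follows from \eqref{eq:theta}, except for the reflection of marked arrows.

So let $(\beta,\gamma,\alpha):u\to v$ be an arrow of $E^{[1]}$ with marked image under $\theta$. Then $\gamma$ is a cartesian lift of an equivalence, so it is invertible. Hence $\beta u\simeq v\alpha$ is marked. Let $\beta'$ be a marked lift of $p\beta$ with the same source as $\beta$. Uniqueness of marked lifts gives $\beta'u\simeq\beta u$ over $B$, and then $\beta'\simeq\beta$ because $u$ is cocartesian. Thus $\beta$ is marked.
\end{proof}

\begin{cor}\label{cor:local}
\leavevmode
\begin{enumerate}
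\item A map satisfying (a) and (b), and inducing right cartesian fibrations on homs, is a left cartesian fibration. The duality $(-)^\circ$ exchanges left and right cartesian fibrations.
\item In a left cartesian fibration, marked cells over identities are identities. The left cartesian fibrations over $1$ are the objects $K^\flat$. In particular, every homotopy in $K^\flat$ is constant.
\item The marking of a left cartesian fibration over $A^\sharp$ is determined by the underlying functor.
\end{enumerate}
\end{cor}

\begin{proof}
The first two assertions follow directly from the lemma. For the third, uniqueness of cocartesian lifts shows that the marked arrows are exactly the cocartesian arrows of the underlying functor of categories. The same argument, or its dual, applies to the iterated homs.
\end{proof}

We regard the fibers of these fibrations as unmarked $\io$-categories.

\begin{prop}\label{prop:fiberwise}
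Let $f:E\to E'$ be a map between two-sided fibrations over $A^\sharp\times B^\sharp$. If $f$ is an equivalence on the fiber over each object, then $f$ is an equivalence. In particular, this holds for left cartesian fibrations and for right cartesian fibrations.
\end{prop}

\begin{proof}
Let $x$ and $y$ be objects of $E$. By lemma \ref{lemma:local}(c) and its dual,
\[\hom_E(x,y)\to\hom_B(px,py)^\sharp\times\hom_A(rx,ry)^\sharp\]
is two-sided. Fix an object $(\beta,\alpha)$ of its base. Let $\bar\beta:x\to x'$ and $\bar\alpha:y'\to y$ be the marked lifts of $(\id,\beta)$ and $(\alpha,\id)$. By lemma \ref{lemma:local}(b) and its dual, $e'\mapsto\bar\alpha e'\bar\beta$ identifies the hom from $x'$ to $y'$ in the fiber of $E$ over $(rx,py)$ with the fiber of $\hom_E(x,y)$ over $(\beta,\alpha)$. The map $f$ preserves $\bar\alpha$ and $\bar\beta$. So the maps induced by $f$ on homs again satisfy the hypothesis of the proposition.

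The map $f$ is an equivalence on spaces of objects. By induction on $n$, it is then an equivalence on $n$-cells for all $n$. In the same way, to see that $f$ reflects marked cells, it is enough to treat arrows. Write an arrow as $e=\bar\alpha e'\bar\beta$, and suppose that $f(e)$ is marked. By lemma \ref{lemma:local}(d) and its dual, $f(e')$ is marked. As $f$ is an equivalence on fibers, $e'$ is marked, and so is $e$.
\end{proof}

\subsection{Transport and free fibrations}

\begin{construction}\label{cons:transport}
A map $E_\bullet\to F_\bullet$ of simplicial objects is a \emph{left fibration} if the initial vertex induces equivalences $E_n\simeq E_0\times_{F_0}F_n$. Let $X\to B$ be a left cartesian fibration. Since $X^{[n]}\simeq X^{[1]}\times_X\dots\times_XX^{[1]}$, the map $X^{[\bullet]}\to B^{[\bullet]}$ is a left fibration.

A map $h:W\otimes[n]^\sharp\to B$ is the same as a map of simplicial objects $W\times\Delta^n\to B^{[\bullet]}$, so it gives by pullback a left fibration over $W\times\Delta^n$. For each $V\to W$, mapping $V$ into it over $W$ yields a left fibration of simplicial spaces over $\Delta^n$, that is, a functor from $[n]$ to spaces. By the Yoneda lemma, we obtain a functor $[n]\to\ocatm_{/W}$,
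\[h_0^*X\to h_1^*X\to\dots\to h_n^*X,\]
called the \emph{transport} along $h$. It is natural in all the data, and it preserves limits in $X$. For $n=1$, it is obtained by lifting the homotopy $h_0^*X\otimes[1]^\sharp\to B$ to $X$, starting from the projection $h_0^*X\to X$, and evaluating at $1$.
\end{construction}

\begin{remark}\label{rem:retract}
A map $i:V\to V'$ is a \emph{left deformation retract} if it has a retraction $\rho$ and a homotopy from $i\rho$ to the identity, relative to $V$. It is then a retract of
\[V'\otimes\{0\}\amalg_VV\otimes[1]^\sharp\to V'\otimes[1]^\sharp,\]
so left cartesian fibrations have the unique right lifting property against it. If the whole structure lies over the constant homotopy of some $Z$, then it can be pulled back along any map $Z'\to Z$, because $(-)^{[1]}$ preserves limits.
\end{remark}

\begin{lemma}\label{lemma:free}
Let $A$ be an $\io$-category, and write $A^{[n]}$ for $(A^\sharp)^{[n]}$.
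\begin{enumerate}
\item The map $A^{[1]}\to A^\sharp\times A^\sharp$ is two-sided, with fibers $\hom_A(a,a')$.
\item For any functor $K\to A$, the target map $K^\flat\times_{A^\sharp}A^{[1]}\to A^\sharp$ is a left cartesian fibration, and the inclusion of $K^\flat$ by constant homotopies is a left deformation retract. Hence this construction is left adjoint to $(-)^\natural:\LCart(A^\sharp)\to\ocat_{/A}$. Dually, $A^{[1]}\times_{A^\sharp}K^\flat$ is the free right cartesian fibration on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing $[1]\times\{0\}$ in $[1]\times[1]$ gives $[2]$. By lemma \ref{lemma:gray}(1) and (3), the map $\theta$ for the target relative to the source is then the equivalence $A^{[2]}\to A^{[1]}\times_{A^\sharp}A^{[1]}$. The other side is symmetric, and the fibers are given by lemma \ref{lemma:gray}(4).

The map in (2) is a left cartesian fibration by (1), since homotopies in $K^\flat$ are constant. The functor $\min:[1]\times[1]\to[1]$ deforms $A^{[1]}$ onto $A^\sharp$, with constant source. We pull this deformation back to $K^\flat$.
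\end{proof}

For $K=\{a\}$, the free left cartesian fibration is the \emph{slice} $A_{a/}$. For a constant functor $K\to A$ with value $a$, it is $K^\flat\times A_{a/}$. This object therefore corepresents $X\mapsto\Hom(K,X_a)$.

\subsection{Colimits of cartesian fibrations}

Our goal in this subsection is the following statement.

\begin{theorem}\label{theo:colim}
For every $\io$-category $A$, the inclusion $\LCart(A^\sharp)\to\ocatm_{/A^\sharp}$ and the fiber functors $\LCart(A^\sharp)\to\ocat$ preserve colimits.
\end{theorem}

We call $A$ \emph{good} if the theorem holds for $A$. By duality, $A^\circ$ is good if and only if the same statement holds for right cartesian fibrations over $A^\sharp$. By proposition \ref{prop:fiberwise}, pullback of fibrations along a functor between good $\io$-categories preserves colimits.

\begin{lemma}\label{lemma:descent}
Let $a\to A$ range over the globular sums mapping to $A$. Then $\LCart(A^\sharp)\simeq\lim_a\LCart(a^\sharp)$, and every left cartesian fibration $X$ over $A^\sharp$ is the colimit in $\ocatm$ of its pullbacks $X|_a$. If $A$ is an $(\infty,d)$-category, it suffices to use the $a$ of dimension at most $d$. If all the $a$ used are good, then so is $A$.
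\end{lemma}

\begin{proof}
In presheaves on $\Theta$, we have $A=\colim_aa$. By descent, a compatible family $(X_a)$ glues to a presheaf $X=\colim_aX_a^\natural$ over $A$, whose pullback to each $a$ is $X_a^\natural$. Mark an $n$-cell of $X$ if it is marked in $X_{\Db_n}$, where $\Db_n\to A$ is its image. Each instance of the following conditions concerns a diagram lying over a single globular sum:
\begin{itemize}
\item[--] the Segal and completeness conditions;
\item[--] closure of the marking under composition;
\item[--] conditions (a) and (b) of lemma \ref{lemma:local}, or their duals, on an iterated hom, tested on one cell.
\end{itemize}
These conditions thus hold for $X$, which is a left cartesian fibration. Morphisms glue in the same way, and every marked cell of $X$ comes from some $X_a$. This proves the first assertion.

If $A$ is an $(\infty,d)$-category, every $a\to A$ factors universally through the globular sum obtained by collapsing the cells of $a$ of dimension greater than $d$. The globular sums of dimension at most $d$ are therefore cofinal.

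Finally, suppose that all the $a$ are good. The transition functors in $\lim_a\LCart(a^\sharp)$ preserve colimits, so each functor $X\mapsto X|_a$ does. Hence so do the fiber functors and the functor $X\mapsto\colim_aX|_a\simeq X$.
\end{proof}

For the next two statements, let $A=[J,1]\vee A'$ be obtained by gluing the object $1$ of $[J,1]$ to an object $a$ of an $\io$-category $A'$. Thus $\hom_A(0,a')=J\times\hom_{A'}(a,a')$ for $a'$ in $A'$. \emph{We assume that the duals of these homs are good.} Once theorem \ref{theo:colim} is proved, this assumption is automatic.

\begin{lemma}\label{lemma:gluing}
Let $Y\to[J,1]^\sharp$ and $p:X'\to A'^\sharp$ be left cartesian fibrations, and let $\phi:Y_1\to X'_a$ be a functor. Then $Q:=Y\amalg_{Y_1}X'$ is a left cartesian fibration over $A^\sharp$. Its fiber over $0$ is $Y_0$, and its restriction to $A'$ is $X'$.
\end{lemma}

\begin{proof}
We apply recollection \ref{rec:collage} to categories enriched in $\ocatm$. It shows that $Q$ is a collage of $Y_0$ and $X'$. For $x$ in $Y_0$ and $y$ in $X'$, the object $\hom_Q(x,y)$ is a colimit, over $J^\sharp\times\hom_{A'}(a,py)^\sharp$, of the objects
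\[\hom_Y(x,z_0)\times\hom_{Y_1}(z_0,\dots,z_n)\times\hom_{X'}(\phi z_n,y).\]
The three factors are right cartesian fibrations over $J^\sharp$, $1$ and $\hom_{A'}(a,py)^\sharp$. By our assumption, $\hom_Q(x,y)$ is then a right cartesian fibration over $\hom_A(0,py)^\sharp$. Moreover, its fiber over $(j,g)$ is the bar construction of the $Y_1$-modules $\hom_Y(x,-)_j$ and $\hom_{X'}(\phi-,y)_g$.

Let $\bar\jmath:x\to x'$ be the marked lift of $j$ in $Y$. Since it is cocartesian, it identifies $\hom_Y(x,-)_j$ with $\hom_{Y_1}(x',-)$. By the co-Yoneda lemma, composition with $\bar\jmath$ is an equivalence
\[\hom_{X'}(\phi x',y)_g\to\hom_Q(x,y)_{(j,g)}\]
for every $g$. By proposition \ref{prop:fiberwise}, applied over $\hom_{A'}(a,py)^\sharp$, this says that $\bar\jmath$ is still cocartesian in $Q$.

The marked arrows of $X'$ also remain cocartesian, as no arrow leaves $X'$. Every marked arrow of $Q$ is a composite of arrows of these two kinds, so it is cocartesian. Every arrow of $A$ has a marked lift with any given source, namely such a composite. The remaining homs of $Q$ are empty or are homs of $Y_0$ or $X'$, so they are right cartesian fibrations as well. We conclude by corollary \ref{cor:local}(1).
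\end{proof}

\begin{prop}\label{prop:classif}
Let $\mathcal T$ be the comma category of triples $(K,X',\phi)$, with $K$ in $\ocat$, $X'$ in $\LCart(A'^\sharp)$ and $\phi:K\times J\to X'_a$. Restriction to $0$ and to $A'$, together with transport along $J^\flat\otimes[1]^\sharp\to[J,1]^\sharp$, defines an equivalence
\[R:\LCart(A^\sharp)\to\mathcal T.\]
With $S:=[J,1]_{0/}$, its inverse is
\[\Gamma(K,X',\phi):=(K^\flat\times S)\amalg_{K^\flat\times J^\flat}X'.\]
\end{prop}

\begin{proof}
The fibers of $S$ are $1$ and $J$, so $\Gamma$ takes values in $\LCart(A^\sharp)$ by lemma \ref{lemma:gluing}. Let $X$ be in $\LCart(A^\sharp)$. By lemma \ref{lemma:free}, maps $K^\flat\times S\to X$ over $A^\sharp$ correspond to functors $k:K\to X_0$.

Restricted to the fiber $J^\flat$, the deformation of $S$ is a lift of $J^\flat\otimes[1]^\sharp\to[J,1]^\sharp$, going from the constant map at $\id_0$ to the inclusion $J^\flat\to S$. The map corresponding to $k$ therefore restricts on $K\times J$ to $k\times J$ followed by the transport $X_0\times J\to X_a$. The universal property of the pushout now says that $\Gamma$ is left adjoint to $R$.

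The unit is an equivalence by the last assertion of lemma \ref{lemma:gluing}, and $R$ is conservative by proposition \ref{prop:fiberwise}. Hence the adjunction is an equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo:colim}]
By lemma \ref{lemma:descent}, it suffices to show that globular sums are good. We induct on the dimension $d$, and for fixed $d$ on the number of objects. The point is good by corollary \ref{cor:local}(2).

Let $A=[J,1]\vee A'$ be a globular sum of dimension $d$. Its homs and their duals are $(\infty,d-1)$-categories, so they are good by induction and lemma \ref{lemma:descent}. Thus proposition \ref{prop:classif} applies. Since $-\times J$ preserves colimits, colimits in $\mathcal T$ are computed on the components $K$ and $X'$. Since $A'$ is good, the formula for $\Gamma$ preserves colimits as a functor to $\ocatm_{/A^\sharp}$. So do the fibers of $\Gamma$, which are $K$ and the fibers of $X'$.
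\end{proof}

\subsection{Exponentiability}

\begin{theorem}\label{theo:exp}
Let $X\to A^\sharp$ be a left cartesian fibration. The functor $W\mapsto W\times_{A^\sharp}X$, from $\ocatm_{/A^\sharp}$ to $\ocatm$, preserves colimits.
\end{theorem}

\begin{proof}
We first treat underlying $\io$-categories. For $C$ in $\ocat_{/A}$, the functor $X\mapsto C\times_AX^\natural$ preserves colimits by theorem \ref{theo:colim}. So the class of fibrations $X$ for which $C\mapsto C\times_AX^\natural$ preserves colimits is closed under colimits. The objects $\Db_n^\flat\times A_{a/}$ detect equivalences, by proposition \ref{prop:fiberwise}, and hence generate $\LCart(A^\sharp)$ under colimits. As $\ocat$ is cartesian closed, we are reduced to $X=A_{a/}$. In that case, $C\times_AX^\natural$ is the fiber over $a$ of the free right cartesian fibration $A^{[1]}\times_{A^\sharp}C^\flat$. It preserves colimits in $C$ by lemma \ref{lemma:free} and the dual of theorem \ref{theo:colim}.

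Now let $W=\colim W_i$. By pulling back, we may assume that $A=W^\natural$. By the first part, $\colim(W_i\times_{A^\sharp}X)$ is $X^\natural$ with some marking $t$. Say that a cell of $A$ is \emph{covered} if all the marked cells of $X$ over it belong to $t$. The marked cells of each $W_i$ are covered, and we must show that those of $W$ are. It is enough to prove that covered cells form a marking.

Identities are covered by corollary \ref{cor:local}(2). Let $\xi$ be a marked cell over a composite $u\circ_kv$ of covered $n$-cells. By passing to iterated homs, and dualizing if necessary, we may assume that $k=0$. Pull $X$ back along the map $\Db_n\vee\Db_n\to A$ given by $u$ and $v$. By the formula for $\Gamma$ in proposition \ref{prop:classif}, the marking of this pullback is generated by marked cells lying over one of the two globes. In dimension $n$, these lie over $u$, $v$ or an identity, so their images belong to $t$. Hence so does $\xi$.
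\end{proof}

\section{The Grothendieck construction and lax transformations}

We now identify, in turn, the objects, the arrows and the higher cells of the two sides of the main theorem. The subscript $\U$ indicates fibrations with small fibers.

\subsection{Grothendieck construction}

\begin{definition}
As in \cite[\S4.1.1]{Lou24}, $\uni$ is the $\io$-category such that $\Hom(A,\uni)$ is the space of left fibrations $E\to NA$ of simplicial objects of $\ocat$ with small fibers (see also \cite{Ras}). The \emph{Grothendieck construction} of $E$ is
\[\int_AE:=\colim_{[n]\in\Delta^{op}}E_n^\flat\times_{A^{[n]}}A^{[n+1]},\]
which maps to $A^\sharp$ by the last vertex. Here $[n]\to[n+1]$ is the initial segment. The map $E_n^\flat\to A^{[n]}$ comes from the identification, given by lemma \ref{lemma:gray}(4), of $(NA)_n^\flat$ with the pullback of $A^{[n]}\to(A^\sharp)^{n+1}$ to $(\tau_0A)^{n+1}$.

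In the other direction, a left cartesian fibration $X\to A^\sharp$ gives the left fibration
\[\partial X:=(NA)^\flat\times_{A^{[\bullet]}}X^{[\bullet]}\]
over $NA$. It has the same fibers as $X$, and its terms have trivial markings, which we forget.
\end{definition}

\begin{theorem}\label{theo:gr}
The map $\partial:\tau_0\LCart_{\U}(A^\sharp)\to\Hom(A,\uni)$ is an equivalence, natural in $A$, with inverse $\int_A$.
\end{theorem}

\begin{proof}
The map $\partial$ is natural by construction, so by lemma \ref{lemma:descent} we may assume that $A$ is a globular sum. For $A=1$, both sides are the space of small $\io$-categories. Both sides send a wedge $[J,1]\vee A'$ to a pullback; for the left side this is proposition \ref{prop:classif}. It remains to treat $A=[J,1]$.

As a presheaf on $\Theta\times\Delta$, the nerve $N[J,1]$ is the pushout of $J\times\Delta^1\leftarrow J\times\partial\Delta^1\to\partial\Delta^1$. By descent, a left fibration over it consists of two $\io$-categories $K$, $L$ and a functor $K\times J\to L\times J$ over $J$. For $\partial X$, this functor is the transport, by construction \ref{cons:transport}. So $\partial$ is the equivalence $R$ of proposition \ref{prop:classif}, with $A'=1$.

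To identify the inverse, let $A$ be arbitrary. The $n$-th term of the colimit defining $\int_A\partial X$ is a free left cartesian fibration, and it is equivalent to
\[(NA)_n^\flat\times_{A^{[n]}}X^{[n+1]}.\]
Evaluation at the last vertex gives an augmentation to $X$. On the fiber over $a$, we get the simplicial object $(\partial X)_{\bullet+1}\times_{\tau_0A}\{a\}$, augmented to $X_a$. It is a d\'ecalage, so it is split, with colimit $X_a$. By theorem \ref{theo:colim} and proposition \ref{prop:fiberwise}, the map $\int_A\partial X\to X$ is an equivalence.
\end{proof}

\subsection{Lax univalence}

To reach the higher cells, we work with fibrations equipped with a map to a small $\io$-category $B$.

\begin{construction}
Let $\uni_B$ be the $\io$-category such that $\Hom(A,\uni_B)$ is the space of objects $X$ of $\LCart_{\U}(A^\sharp)$ equipped with a map $X\to B^\flat$. It exists because, by theorems \ref{theo:gr} and \ref{theo:exp}, the space of maps $X\to B^\flat$ sends colimits in $\ocat_{/\uni}$ to limits. The map $X\to A^\sharp\times B^\flat$ is a left cartesian fibration, by cancellation. Pullback makes $\uni_B$ a contravariant functor of $B$, and $\uni_1=\uni$. We denote the universal object by $\mathbb X\to\uni_B^\sharp\times B^\flat$.
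\end{construction}

\begin{notation}
Let $W$ be a marked $\io$-category, and let $\Lambda$ be a space with a map to $\tau_0(\ocatm_{/W})$. We set
\[\Seq_n(\Lambda,W):=\Hom([n],\ocatm_{/W})\times_{\tau_0(\ocatm_{/W})^{n+1}}\Lambda^{n+1}.\]
This is the space of sequences of $n$ maps over $W$ between objects labelled by $\Lambda$. It satisfies the Segal condition in $n$.
\end{notation}

Transport sends the constant fibration with fiber $B$ to a constant diagram. Applied to $\mathbb X$, it therefore gives a map
\begin{equation}\label{eq:T}
T:\Hom(I\otimes[n]^\sharp,\uni_B^\sharp)\to\Seq_n\big(\Hom(I^\natural,\uni_B),\,I\times B^\flat\big),
\end{equation}
natural in the marked $\io$-category $I$, in $[n]$ and in $B$. A functor $F$ labels the object $F^*\mathbb X$, the pullback of $\mathbb X$ to $I\times B^\flat$.

\begin{theorem}\label{theo:univalence}
The map \eqref{eq:T} is an equivalence.
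\end{theorem}

We start with transformations between constant functors. Take $I=c^\flat$, and pull \eqref{eq:T} back to constant labels. By lemma \ref{lemma:gray}(4), this gives a natural map
\begin{equation}\label{eq:Tconst}
\Hom([c,n],\uni_B)\to\Seq_n(\tau_0\uni_B,\,c^\flat\times B^\flat).
\end{equation}

\begin{lemma}\label{lemma:const}
The map \eqref{eq:Tconst} is an equivalence for every $\io$-category $c$.
\end{lemma}

\begin{proof}
Both sides are Segal in $n$, and the case $n=0$ is trivial, so let $n=1$. Proposition \ref{prop:classif} identifies $\LCart([c,1]^\sharp)$ with the category of functors $K\times c\to L$. The constant fibration with fiber $B$ corresponds to the projection $B\times c\to B$. A fibration with a map to $B^\flat$ thus consists of two objects $K$, $L$ over $B$ and a functor $K\times c\to L$ over $B$. The latter is the same as a functor $K\times c\to L\times c$ over $c\times B$.
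\end{proof}

Write $U:=\uni_B^\sharp$. To a map $(F,G):W\to U\times U$, associate the space
\[\Hom_{/W\times B^\flat}(F^*\mathbb X,G^*\mathbb X)\simeq\Hom_{/U\times B^\flat}(F^*\mathbb X,\mathbb X),\]
where on the right $F^*\mathbb X$ maps to $U$ through $G$. By theorem \ref{theo:exp}, this functor sends colimits in $\ocatm_{/U\times U}$ to limits. It is therefore represented by a map $H\to U\times U$.

\begin{lemma}\label{lemma:twosided}
The map $H\to U\times U$ is two-sided.
\end{lemma}

\begin{proof}
Write $W'=W\otimes[1]^\sharp$. By lemma \ref{lemma:gray}(3), the functors $\min$ and $\max$ from $[1]\times[1]$ to $[1]$ give two homotopies $W'\otimes[1]^\sharp\to W'$. Both lie over the constant homotopy of $W$.

First consider a homotopy $(F,G):W'\to U\times U$ with $F$ constant, and let $Y\to W$ be the pullback of $\mathbb X$ along $F_0$. We must show that restriction
\[\Hom_{/U\times B^\flat}(W'\times_WY,\mathbb X)\to\Hom_{/U\times B^\flat}(Y,\mathbb X)\]
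to the end $0$ is an equivalence. The homotopy $\min$ makes $W\otimes\{0\}\to W'$ a left deformation retract over $W$. Its pullback $Y\to W'\times_WY$ is then one too, and remark \ref{rem:retract} gives the claim.

Now consider a homotopy $(F,G)$ with $G$ constant. Let $Y\to W$ be the pullback of $\mathbb X$ along $G_0$, let $Z=F^*\mathbb X\to W'$, and let $i:Z_1\to Z$ be the part of $Z$ over $W\otimes\{1\}$. We must show that the functor
\[\Phi:=\Hom_{/W\times B^\flat}(-,Y)\]
inverts $i$. Lift the homotopy $\max$ along the left cartesian fibration $Z\to W'$, starting from the identity of $Z$. This gives a map $\rho:Z\to Z_1$ and a homotopy from $\id_Z$ to $i\rho$, which restricts to a homotopy from $\id_{Z_1}$ to $\rho i$. These homotopies lie over constant homotopies of $W\times B^\flat$, because all homotopies in $B^\flat$ are constant.

Since $Y\to W\times B^\flat$ is a left cartesian fibration, $\Phi$ inverts $V\otimes\{0\}\to V\otimes[1]^\sharp$ for every $V$ over $W\times B^\flat$. It then inverts the projection $V\otimes[1]^\sharp\to V$, so it identifies the two ends of any such homotopy. Thus $\Phi(\rho)$ is inverse to $\Phi(i)$.
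\end{proof}

\begin{proof}[Proof of theorem \ref{theo:univalence}]
Both sides of \eqref{eq:T} are Segal in $n$, and the case $n=0$ is trivial, so let $n=1$. By the Yoneda lemma, $T$ is induced by a map $U^{[1]}\to H$ over $U\times U$. Its source and target are two-sided, by lemmas \ref{lemma:free} and \ref{lemma:twosided}. Their fibers have trivial markings, and lemma \ref{lemma:const} says that the map is an equivalence on fibers. It is an equivalence by proposition \ref{prop:fiberwise}.
\end{proof}

\subsection{Lax Grothendieck construction}

We recall the two sides of the theorem from \cite{Lou24}, through their values on the objects $[b,n]$ with $b\in\Theta$.

\begin{definition}
Let $m_b$ be the colimit-preserving endofunctor of $\ocat$ with $m_b[c,n]=[c\times b,n]$, and let $A\mapsto A^{(b)}$ be its right adjoint. For a marked $\io$-category $I$, set $I_n:=(I\otimes[n]^\sharp)^\natural$. The $\io$-category underlying the enhanced Gray tensor product $I\ominus[b,n]^\sharp$ is the pushout of
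\[m_bI_n\leftarrow\coprod_{0\leq k\leq n}m_bI^\natural\to\coprod_{0\leq k\leq n}I^\natural.\]
The $\io$-category $\gHom(I,A)$ is defined by $\Hom([b,n],\gHom(I,A)):=\Hom(I\ominus[b,n]^\sharp,A^\sharp)$.
\end{definition}

\begin{definition}
A left cartesian fibration over $I$ is \emph{classified} if it is the pullback of a left cartesian fibration over $I^\sharp:=(I^\natural)^\sharp$. Classified fibrations with small fibers span a full subcategory $\LCart^c_{\U}(I)$ of $\ocatm_{/I}$. The $\io$-category $\uLCart^c_{\U}(I)$ is defined by
\[\Hom([b,n],\uLCart^c_{\U}(I)):=\Seq_n\big(\tau_0\LCart^c_{\U}(I),\,I\times b^\flat\big),\]
where $E$ labels $E\times b^\flat$. A $[b,n]$-shaped diagram in it is thus a sequence $E_0\times b^\flat\to\dots\to E_n\times b^\flat$ over $I\times b^\flat$.
\end{definition}

\begin{theorem}\label{theo:main}
There is an equivalence of $\io$-categories
\[\gHom(I,\uni)\simeq\uLCart^c_{\U}(I),\]
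natural in the marked $\io$-category $I$. On spaces of objects, it is the Grothendieck construction $\int_{I^\natural}$ followed by pullback along $I\to I^\sharp$.
\end{theorem}

\begin{proof}
Pullback along $I\to I^\sharp$ does not change underlying $\io$-categories. By corollary \ref{cor:local}(3), it therefore induces an equivalence $\tau_0\LCart_{\U}(I^\sharp)\simeq\tau_0\LCart^c_{\U}(I)$. Together with theorem \ref{theo:gr}, this gives a natural equivalence
\begin{equation}\label{eq:objects}
\Hom(I^\natural,\uni)\simeq\tau_0\LCart^c_{\U}(I).
\end{equation}

Next, lemma \ref{lemma:const}, applied with $B=1$ and with $B=b$, gives a map
\[\Hom([c\times b,n],\uni)\simeq\Seq_n(\tau_0\uni,\,c^\flat\times b^\flat)\to\Seq_n(\tau_0\uni_b,\,c^\flat\times b^\flat)\simeq\Hom([c,n],\uni_b),\]
natural in $c$, $[n]$ and $b$. It defines a functor $\kappa_b:\uni^{(b)}\to\uni_b$, natural in $b$, with $\kappa_1$ the identity. The displayed map is a base change of $(\tau_0\uni)^{n+1}\to(\tau_0\uni_b)^{n+1}$, so $\kappa_b$ is fully faithful.

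The functor $\coprod_kI^\natural\to I_n$ is surjective on objects, so it has the unique left lifting property against $\kappa_b$. We obtain equivalences
\begin{align*}
\Hom([b,n],\gHom(I,\uni))
&\simeq\Hom(I_n,\uni^{(b)})\times_{\Hom(I^\natural,\uni^{(b)})^{n+1}}\Hom(I^\natural,\uni)^{n+1}\\
&\simeq\Hom(I_n,\uni_b)\times_{\Hom(I^\natural,\uni_b)^{n+1}}\Hom(I^\natural,\uni)^{n+1}\\
&\simeq\Seq_n\big(\Hom(I^\natural,\uni),\,I\times b^\flat\big)\\
&\simeq\Hom([b,n],\uLCart^c_{\U}(I)).
\end{align*}
The first is the definition and the second is the lifting property. The third is theorem \ref{theo:univalence} with $B=b$. The fourth is \eqref{eq:objects}; the labels agree because $\uni\to\uni_b$ sends a fibration $X$ to $X\times b^\flat$.

All these equivalences are natural in $I$, $b$ and $[n]$. Since the nerve is fully faithful, they define the required equivalence. For $n=0$, it is \eqref{eq:objects}.
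\end{proof}

\end{document}
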